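\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\Dhat{{\hat\Delta}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\HS{\operatorname{HS}}
\newcommand\supp{\operatorname{supp}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{{\mathfrak g}}
\newcommand\kk{{\mathfrak k}}
\newcommand\vv{{\mathfrak v}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\G{{\mathcal G}}
\newcommand\N{{\mathcal N}}
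\newcommand\ZZ{{\mathcal Z}}
\newcommand\tL{\tilde\Lambda}
\newcommand\tJ{\tilde J}
\newcommand\tphi{\tilde\varphi}
\newcommand\hphi{\hat\varphi}

\begin{document}

\title{Galois objects and quantization of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every Galois object of a locally compact group $G$ is defined by a dual unitary $2$-cocycle on $G$. Hence quantization by reflecting across a Galois object and quantization by twisting the coproduct of the group von Neumann algebra, which Bieliavsky, Gayral, Neshveyev and Tuset identified for a class of semidirect products, agree for all groups and all Galois objects. In particular, a unitary equivariant quantization map exists whenever a twisted group von Neumann algebra is a type I factor. This answers a question of these authors.

We then find all dual unitary $2$-cocycles on simply connected solvable Lie groups. Their cohomology classes are parametrized by the conjugacy classes of those skew-symmetric solutions of the classical Yang--Baxter equation whose support is unimodular. It follows that on the connected $ax+b$ group every dual unitary $2$-cocycle is a coboundary, so the Jordanian twist has no unitary counterpart there. On the full $ax+b$ group the class of Stachura's cocycle is the only nontrivial one.
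\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The work of De Commer~\cite{DC} provides two ways of deforming a locally compact group $G$ into a quantum group. One can twist the coproduct of $W^*(G)$ by a \emph{dual unitary $2$-cocycle}. Or one can reflect $G$ across a \emph{Galois object}, a von Neumann algebra on which $G$ acts freely and transitively in a noncommutative sense. Every dual cocycle defines a Galois object, and the Galois objects of this form are called \emph{cleft}. For quantum groups, even compact ones, there are noncleft Galois objects~\cite{BDV}. For compact groups there are none, by results of Landstad~\cite{La} and Wassermann~\cite{Wa}, and for discrete groups De Commer reduced the problem to finite subgroups~\cite{DC2}.

Our starting point is the paper~\cite{BGNT1} of Bieliavsky, Gayral, Neshveyev and Tuset. They considered groups $G=Q\ltimes V$, with $V$ abelian, such that $Q$ has a free conull orbit in $\hat V$. They proved that $B(L^2(V))$ is a cleft $G$-Galois object and that the corresponding quantum group is a bicrossed product. They also showed that, for any second countable $G$, the Galois objects that are type I factors correspond to the classes $[\omega]\in H^2(G;\T)$ such that $W^*(G;\omega)$ is a type I factor. They proved cleftness of these objects for $\omega=1$ and asked whether it holds for all $\omega$, see~\cite[Section~2.2]{BGNT1}. What is needed is a unitary equivariant \emph{quantization map} from $L^2(G)$ onto the Hilbert--Schmidt operators. Such maps have since been constructed for projective representations of the same groups~\cite{GM}, for abelian extensions with an essentially bijective $1$-cocycle~\cite{BGNT2}, and for groups satisfying a dual orbit condition of higher depth~\cite{BGNT3}. In the last paper existence of a quantization map is still listed as a separate hypothesis of the general construction.

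A second problem left open in~\cite{BGNT1} concerns the $ax+b$ group over the reals. Stachura~\cite{St} found a unitary version of the Jordanian twist, but his cocycle involves both components of the group. It was not known whether anything similar exists on the identity component. We settle both problems, the first one affirmatively and the second one negatively.

\medskip

Section~\ref{sec:prelim} collects notation and known results. In Section~\ref{sec:cleft} we prove that all Galois objects of all locally compact groups are cleft (Theorem~\ref{thm:cleft}). No countability assumption is needed, and the underlying algebra can be of any type. The question of~\cite{BGNT1} is a special case (Corollary~\ref{cor:typeI}). The Galois map shows at once that the representation of $G$ on the GNS-space is quasi-equivalent to the regular one, and the problem is to compute its multiplicity. We measure the multiplicity by means of all normal traces on $W^*(G)$. The upper bound is a noncompact version of the multiplicity estimate of H{\o}egh-Krohn, Landstad and St{\o}rmer~\cite{HLS}. The lower bound comes from multiplicativity under convolution of traces and a spectral radius argument in the spirit of Kesten~\cite{Ke}.

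\smallskip

In Section~\ref{sec:normal} we study a Galois object by means of an abelian normal subgroup $V\subset G$. Under a type I assumption it produces an almost everywhere factorization of the group $(G/V)\ltimes\hat V$ into two closed subgroups (Proposition~\ref{prop:matched}). This is an analytic counterpart of a part of Ostrik's description of fiber functors on group-theoretical categories~\cite{Os}.

\smallskip

In Section~\ref{sec:solvable} we use these factorizations to classify the dual unitary $2$-cocycles on simply connected solvable Lie groups (Theorem~\ref{thm:solvable}). The answer has the same form as in Drinfeld's formal theory~\cite{Dr} and in the theorem of Etingof and Gelaki on unipotent algebraic groups~\cite{EG}, except that only \emph{unimodular} quasi-Frobenius subalgebras occur. There is no such restriction for algebraic Hopf $2$-cocycles on solvable groups, see~\cite{Ge}. We end with the two $ax+b$ groups (Corollary~\ref{cor:connected} and Theorem~\ref{thm:ax+b}).

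\smallskip

Our cocycles are not given by closed formulas, so the results do not replace the explicit constructions of~\cite{BGNT1,BGNT2,BGNT3}. Nor do we extend the description by bicrossed products. It cannot hold in general, since twisting a finite simple group can give a simple Hopf algebra that is neither commutative nor cocommutative~\cite{Ni}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a locally compact group with left Haar measure $dg$ and modular function $\Delta$. Following the conventions of~\cite{BGNT1}, we put
\begin{gather*}
(\lambda_gf)(h)=f(g^{-1}h),\qquad (\rho_gf)(h)=\Delta(g)^{1/2}f(hg),\qquad \check f(g)=f(g^{-1}),\\
Jf=\bar f,\qquad \hat Jf=\Delta^{-1/2}\bar{\check f},\qquad (\hat Wf)(g,h)=f(hg,h).
\end{gather*}
We write $M$ for $W^*(G)=\lambda(G)''$. The coproduct is $\Dhat(x)=\hat W^*(1\otimes x)\hat W$, so $\Dhat(\lambda_g)=\lambda_g\otimes\lambda_g$. The representation $\rho$ extends to $M$ by $\rho(x)=J\hat Jx\hat JJ$. The map $x\mapsto\bar x:=JxJ$ is an antilinear automorphism of $M$ fixing every $\lambda_g$. For a weight $\tau$ on $M$ we put $\bar\tau(x):=\tau(\bar x)$, $x\ge0$.

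Let $\hphi$ be the Plancherel weight on $M$. Recall that $x\in\mathfrak N_{\hphi}$ if and only if there is $f\in L^2(G)$ such that $x\xi=f*\xi$ for all $\xi\in C_c(G)$, and then the GNS-map is $\hat\Lambda(x)=f$. The modular conjugation is $\hat J$, the modular operator is multiplication by $\Delta$, and $\bar{\hphi}=\hphi$. We identify $M_*$ with the Fourier algebra $A(G)$. For $u\in A(G)$ put $T_u:=(u\otimes\iota)\Dhat$. Then $T_uT_v=T_{uv}$ and
\begin{equation}\label{eq:Tu}
\hat\Lambda(T_ux)=u\,\hat\Lambda(x)\quad\text{for}\quad x\in\mathfrak N_{\hphi}.
\end{equation}

An ergodic action $\beta$ of $G$ on a von Neumann algebra $\N$ is \emph{integrable} if $\int_G\beta_g(a)\,dg$ is bounded for some nonzero $a\in\N_+$. In this case $\tphi(a)1=\int_G\beta_g(a)\,dg$ defines a normal semifinite faithful weight. Let $H$, $\tL$, $\tJ$ and $\nabla$ be its GNS-space, GNS-map, modular conjugation and modular operator. The action is implemented by the unitary representation
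$$
U_g\tL(a)=\Delta(g)^{1/2}\tL(\beta_g(a)),
$$
which commutes with $\tJ$ and $\nabla$. The pair $(\N,\beta)$ is a \emph{$G$-Galois object} if the isometry
$$
\G\colon H\otimes H\to L^2(G;H),\qquad \G(\tL(a)\otimes\eta)(g)=\beta_g(a)\eta,
$$
is unitary. It is immediate from the definition that $\G$ commutes with $1\otimes\N'$ and
\begin{equation}\label{eq:intertwine}
\G(U_g\otimes1)=(\rho_g\otimes1)\G,\qquad \G(1\otimes U_g)=(\lambda_g\otimes U_g)\G .
\end{equation}

We need the following facts about left bounded vectors~\cite[Chapters~VI and~VII]{Ta}. For $b,c\in\mathfrak N_{\tphi}$ we have
\begin{equation}\label{eq:bounded}
b\tJ\tL(c)=\tJ c\tJ\tL(b).
\end{equation}
If $\zeta\in H$ is such that the map $\tJ\tL(c)\mapsto\tJ c\tJ\zeta$ is bounded, then $\zeta=\tL(b)$ for some $b\in\mathfrak N_{\tphi}$. If in addition $\zeta$ is in the domain of $\nabla^{1/2}$, then $b^*\in\mathfrak N_{\tphi}$ and $\tL(b^*)=\tJ\nabla^{1/2}\zeta$. From~\eqref{eq:bounded} we get, first for $\zeta=\tL(a)$ and then by continuity for all $\zeta\in H$,
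\begin{equation}\label{eq:Gright}
\G(\zeta\otimes\tJ\tL(c))(g)=\Delta(g)^{-1/2}\tJ c\tJ U_g\zeta .
\end{equation}

A \emph{dual unitary $2$-cocycle} on $G$ is a unitary $\Omega\in M\bar\otimes M$ satisfying
$$
(\Omega\otimes1)(\Dhat\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Dhat)(\Omega).
$$
The set of such $\Omega$ modulo $\Omega\sim(u\otimes u)\Omega\Dhat(u)^*$, with $u\in M$ unitary, is denoted by $H^2(\hat G;\T)$. The von Neumann algebra generated by the operators $(f\otimes\iota)(\hat W\Omega^*)$, $f\in A(G)$, with the action $\Ad\rho$, is a Galois object $W^*(\hat G;\Omega)$. Reflecting across it gives the quantum group $(M,\Omega\Dhat(\cdot)\Omega^*)$, see~\cite{DC}. We will use three results from~\cite{BGNT1}.
\begin{enumerate}
\item[(G1)] An ergodic integrable action is Galois if and only if $\N\rtimes G$ is a factor. In this case $\N$ and $U$ define an isomorphism $\N\rtimes G\cong B(H)$ \cite[Proposition~2.1]{BGNT1}.
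\item[(G2)] Two dual unitary $2$-cocycles define the same class in $H^2(\hat G;\T)$ if and only if their Galois objects are isomorphic \cite[Proposition~2.7]{BGNT1}.
\item[(G3)] Let $G$ be second countable. The map $[\omega]\mapsto(W^*(G;\omega),\Ad\lambda^\omega)$ is a bijection from the set of classes $[\omega]\in H^2(G;\T)$ such that the twisted group von Neumann algebra $W^*(G;\omega)$ is a type I factor onto the set of isomorphism classes of Galois objects that are type I factors \cite[Theorem~2.4]{BGNT1}.
\end{enumerate}

\section{Cleftness of Galois objects}\label{sec:cleft}

\subsection{Galois objects and the regular representation}

The main result of the paper is as follows.

\begin{theorem}\label{thm:cleft}
Let $G$ be any locally compact group and $(\N,\beta)$ be any $G$-Galois object. Then
\begin{enumerate}
\item[(i)] the representation $U$ of $G$ on $L^2(\N,\tphi)$ is unitarily equivalent to the regular representation;
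\item[(ii)] $(\N,\beta)$ is isomorphic to $W^*(\hat G;\Omega)$ for a dual unitary $2$-cocycle $\Omega$ on $G$.
\end{enumerate}
Hence $\Omega\mapsto W^*(\hat G;\Omega)$ defines a bijection between $H^2(\hat G;\T)$ and the set of isomorphism classes of $G$-Galois objects.
\end{theorem}

If $(\N,\beta)=(B(\mathcal H),\Ad\pi)$ for a projective representation $\pi$, then $U$ is the representation $\Ad\pi$ on the space $\HS(\mathcal H)$ of Hilbert--Schmidt operators. Together with (G3) this gives the following.

\begin{corollary}\label{cor:typeI}
Let $G$ be second countable and $\omega$ be a Borel $\T$-valued $2$-cocycle such that $W^*(G;\omega)\cong B(\mathcal H)$. Denote by $\pi$ the corresponding projective representation on $\mathcal H$. Then there is a unitary $L^2(G)\to\HS(\mathcal H)$ intertwining $\lambda$ with $\Ad\pi$, and $(B(\mathcal H),\Ad\pi)$ is defined by a dual unitary $2$-cocycle. Thus the embedding $H^2_{\mathrm I}(\hat G;\T)\to H^2_{\mathrm I}(G;\T)$ of~\cite[Corollary~2.8]{BGNT1} is a bijection.
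\end{corollary}

The passage from (i) to (ii) is the argument of~\cite[Proposition~2.9]{BGNT1}, which does not depend on the type of $\N$. Let us recall it.

\bp[Proof that (i) implies (ii)]
Identify $H$ with $L^2(G)$ so that $U=\rho$, and put $\Omega:=\G^*\hat W$. The unitary $\hat W$ satisfies the same relations~\eqref{eq:intertwine} as $\G$. Hence $\Omega$ commutes with $\rho_g\otimes\rho_h$ for all $g,h\in G$, that is, $\Omega\in M\bar\otimes M$. We have $\hat W_{12}\G_{13}\G_{23}=\G_{23}\G_{12}$, since both sides map $\tL(a)\otimes\tL(b)\otimes\eta$ to the function $(g,h)\mapsto\beta_{hg}(a)\beta_h(b)\eta$. For $\G=\hat W\Omega^*$ this identity reads
$$
\hat W_{12}\hat W_{13}\hat W_{23}\,(\iota\otimes\Dhat)(\Omega^*)\Omega^*_{23}=\hat W_{23}\hat W_{12}\,(\Dhat\otimes\iota)(\Omega^*)\Omega^*_{12},
$$
so $\Omega$ is a dual cocycle by the pentagon relation for $\hat W$. The slices of $\G$ in the first leg lie in $\N$ and include the elements $\int_Gf(g)\beta_g(a)\,dg$ for $f\in C_c(G)$ and $a\in\mathfrak N_{\tphi}$. These are $\sigma$-weakly dense in $\N$. Therefore $\N=W^*(\hat G;\Omega)$ and $\beta=\Ad\rho$.
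\ep

The last assertion of the theorem then follows from (G2). For the rest of the section we fix a Galois object $(\N,\beta)$ and prove (i).

\subsection{The dimension function}

By~\eqref{eq:intertwine} we have $U\otimes1\sim\rho\otimes1$, so $U$ extends to a faithful normal representation of $M$. Note that $\tJ U(x)\tJ=U(\bar x)$.

Consider $L^2(G)$ as a right $M$-module, $\xi x=\hat Jx^*\hat J\xi$. Every normal left $M$-module $E$ is isomorphic to $\bigoplus_{i\in I}L^2(G)p_i$ for some projections $p_i\in M$. The isomorphism class of $E$ corresponds to the equivalence class of the projection $\operatorname{diag}(p_i)\in B(\ell^2(I))\bar\otimes M$, where $I$ can be enlarged by adding zeros. By a \emph{trace} we will mean a normal tracial weight, not necessarily faithful, finite or semifinite. For every trace $\tau$ on $M$ the number
$$
\dim_\tau E:=\sum_i\tau(p_i)\in[0,\infty]
$$
depends only on $E$. Since $J$ maps $L^2(G)p$ onto $L^2(G)\bar p$, we have
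\begin{equation}\label{eq:conj}
\dim_\tau E'=\dim_{\bar\tau}E\quad\text{if there is a $G$-equivariant antiunitary }E\to E'.
\end{equation}

Put $d(\tau):=\dim_\tau H$. We want to show that $d(\tau)=\tau(1)$. The function $d$ is positively homogeneous and countably additive. Since $H$ is a faithful module, the central supports of the corresponding projections $p_i$ have supremum $1$. It follows that \emph{if $d(\tau)<\infty$, then $\tau$ is semifinite}. For semifinite traces $\tau_1$ and $\tau_2$, consider the trace $\tau_1*\tau_2:=(\tau_1\otimes\tau_2)\Dhat$.

\begin{lemma}\label{lem:mult}
We have $d(\bar\tau)=d(\tau)$ for every trace $\tau$. If $d(\tau_1)$ and $d(\tau_2)$ are finite, then $d(\tau_1*\tau_2)=d(\tau_1)d(\tau_2)$.
\end{lemma}

\bp
The first claim is~\eqref{eq:conj} for the antiunitary $\tJ$. For the second one, write $H\cong\bigoplus_iL^2(G)p_i$. By~\eqref{eq:intertwine}, the representation $U_g\otimes U_h$ of $G\times G$ is equivalent to the representation $\rho_g\lambda_h\otimes\lambda_h$ on $\bigoplus_iL^2(G)\otimes L^2(G)p_i$. The unitary $\Theta$ on $L^2(G\times G)$ defined by $(\Theta f)(s,t)=\Delta(s)^{-1/2}f(ts^{-1},t)$ satisfies
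$$
\Theta(\rho_g\lambda_h\otimes\lambda_h)=(\lambda_g\otimes\lambda_h)\Theta,\qquad \Theta(1\otimes\rho_g)=(\rho_g\otimes\rho_g)\Theta .
$$
By the second identity $\Theta$ maps $L^2(G)\otimes L^2(G)p_i$ onto $L^2(G\times G)\Dhat(p_i)$. We thus get an isomorphism of $M\bar\otimes M$-modules
$$
\bigoplus_{i,j}L^2(G\times G)(p_i\otimes p_j)\cong\bigoplus_iL^2(G\times G)\Dhat(p_i),
$$
and it remains to apply $\dim_{\tau_1\otimes\tau_2}$.
\ep

\subsection{The lower bound}

The next lemma is a statement about $G$ alone.

\begin{lemma}\label{lem:Kesten}
Let $w\in A(G)$ be positive definite and pointwise nonnegative. Assume there is a nonzero semifinite trace $\psi$ on $M$ such that $\psi(T_wx)\le\psi(x)$ for all $x\in M_+$. Then $w(e)\le1$.
\end{lemma}

\bp
Let $z$ be the support of $\psi$. It is a central projection, and on $Mz$ we have $\hphi=\psi(D^{1/2}\cdot D^{1/2})$ for a nonsingular positive operator $D$ affiliated with $Mz$. We can identify $zL^2(G)$ with $L^2(Mz,\psi)$ so that $\hat\Lambda(b)=bD^{1/2}$ and $\hat J$ becomes the passage to adjoints.

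Choose $m\ge1$ and a nonzero projection $q\le1_{[1/m,m]}(D)$ in $Mz$ such that $\psi(q)<\infty$. Then $q\in\mathfrak N_{\hphi}$. Put $f:=\hat\Lambda(q)=qD^{1/2}$. As $q=q^*$, we have $\Delta^{1/2}f=\hat Jf=D^{1/2}q$, and this is an operator of norm at most $m^{1/2}$. Hence, for every positive $b\in\mathfrak N_{\hphi}$,
$$
(\hat\Lambda(b),\Delta^{1/2}f)=\psi(qD^{1/2}\,b\,D^{1/2}q)\le m\,\psi(b).
$$
Taking $b=T_w^nq$ and using~\eqref{eq:Tu} we obtain
$$
\int_Gw(g)^n|f(g)|^2\Delta(g)^{1/2}\,dg\le m\,\psi(q)\quad\text{for all}\quad n\ge1.
$$

Suppose $w(e)>1$. Then $f=0$ a.e.\ on a neighbourhood $O$ of $e$. If $\xi\in C_c(G)$ satisfies $(\supp\xi)(\supp\xi)^{-1}\subset O$, then $(q\xi,\xi)=\int_Gf(g)(\lambda_g\xi,\xi)\,dg=0$. By a partition of unity such functions $\xi$ span $C_c(G)$. Therefore $q=0$, which is a contradiction.
\ep

\begin{proposition}\label{prop:lower}
For every trace $\tau$ on $M$ we have $\tau(1)\le d(\tau)$.
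\end{proposition}

\bp
By homogeneity it suffices to show that if $\tau\ne0$ and $d(\tau)<1$, then $\tau(1)\le1$. Replacing $\tau$ by $(\tau+\bar\tau)/2$ changes neither $d(\tau)$ nor $\tau(1)$, so we may assume that $\bar\tau=\tau$. Put $\tau_1:=\tau$ and $\tau_{n+1}:=\tau*\tau_n$. By induction and Lemma~\ref{lem:mult}, the traces $\tau_n$ are semifinite and $d(\tau_n)=d(\tau)^n$. The trace $\psi:=\sum_{n\ge1}\tau_n$ has $d(\psi)<\infty$, so it is semifinite as well.

Let $u\le\tau$ be a normal positive functional. For every normal positive functional $v\le\tau_n$ we have $u\otimes v\le\tau\otimes\tau_n$. Taking the supremum over $v$ we get $\tau_n\circ T_u\le\tau_{n+1}$, whence $\psi\circ T_u\le\psi$. The functional $\bar u$, which as an element of $A(G)$ is the complex conjugate of $u$, is dominated by $\bar\tau=\tau$. Hence $\psi\circ T_{\bar u}\le\psi$ too, and so $\psi\circ T_{|u|^2}\le\psi$. By Lemma~\ref{lem:Kesten} we get $\|u\|=u(e)\le1$. Since $\tau$ is the supremum of such functionals $u$, it follows that $\tau(1)\le1$.
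\ep

\subsection{The upper bound}

The opposite inequality has content only when $M$ has a nonzero finite trace $\tau$. In this case $g\mapsto\tau(\lambda_g)$ is a nonzero conjugation invariant function in $C_0(G)$. Then $G$ contains a nonempty, open, relatively compact, conjugation invariant set, so it is unimodular. We therefore assume in the next two lemmas that $G$ is unimodular, so that $\hphi$ is a trace. Fix $a\in\N$ such that $\tphi(a^*a)=1$.

\begin{lemma}\label{lem:trace}
For every projection $q\in U(G)'$ we have $\dim_{\hphi}qH=\Tr(aqa^*)$.
\end{lemma}

\bp
Both sides are completely additive in $q$, so we may assume that $qH\cong L^2(G)p$ with $\hphi(p)<\infty$. Let $\eta\in qH$ be the vector corresponding to $\hat\Lambda(p)$. Since $(\xi p)(g)=(\xi,\lambda_g\hat\Lambda(p))$ for $\xi\in L^2(G)$, we have $\|q\zeta\|^2=\int_G|(\zeta,U_g\eta)|^2dg$ for all $\zeta\in H$. Apply this to $\zeta=a^*e_j$, where $(e_j)_j$ is an orthonormal basis of $H$, and sum over $j$:
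$$
\Tr(aqa^*)=\int_G\|aU_g\eta\|^2dg=\int_G(\beta_{g^{-1}}(a^*a)\eta,\eta)\,dg=\|\eta\|^2=\hphi(p).
$$
This is the required identity.
\ep

\begin{lemma}\label{lem:row}
Let $z\in M$ be a central projection with $\hphi(z)<\infty$, and let $\zeta_1,\dots,\zeta_n$ be orthonormal vectors in $U(z)H$. Then $\zeta_j=\tL(b_j)$ for some $b_j\in\mathfrak N_{\tphi}$, and $\sum_jb_jb_j^*\le\hphi(z)1$.
\end{lemma}

\bp
If $\xi\in\rho(z)L^2(G)$, then $\check\xi=\hat\Lambda(z)*\check\xi$, so $\|\xi\|_\infty^2\le\hphi(z)\|\xi\|_2^2$. Take $c_1,\dots,c_n\in\mathfrak N_{\tphi}$ and put $F:=\G(\sum_j\zeta_j\otimes\tJ\tL(c_j))$. By~\eqref{eq:intertwine} we have $F\in\rho(z)L^2(G)\otimes H$, and by~\eqref{eq:Gright} the function $F$ is continuous. Applying the above estimate to the functions $(F(\cdot),\eta)$, $\|\eta\|=1$, we get
$$
\Big\|\sum_j\tJ c_j\tJ\zeta_j\Big\|^2=\|F(e)\|^2\le\hphi(z)\|F\|_2^2=\hphi(z)\sum_j\|\tJ\tL(c_j)\|^2.
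$$
Thus $\zeta_j=\tL(b_j)$ for some $b_j$, and by~\eqref{eq:bounded} the row $(b_1,\dots,b_n)$ has norm at most $\hphi(z)^{1/2}$.
\ep

\begin{proposition}\label{prop:upper}
For every trace $\tau$ on $M$ we have $d(\tau)\le\tau(1)$.
\end{proposition}

\bp
We may assume that $0<\tau(1)<\infty$, so $G$ is unimodular. The density of $\tau$ with respect to $\hphi$ is affiliated with the center of $M$, and by binary expansion it equals $\sum_{n\in\Z}2^nz_n$ for some central projections $z_n$. It is therefore enough to consider $\tau=\hphi(z\,\cdot)$, where $z$ is a central projection with $\hphi(z)<\infty$.

Define a Borel measure $\mu_z$ on $(0,\infty)$ by
$$
\mu_z(X):=\dim_{\hphi}\big(U(z)1_X(\nabla)H\big)=\Tr\big(aU(z)1_X(\nabla)a^*\big),
$$
where the second equality is Lemma~\ref{lem:trace}. Its total mass is $d(\tau)$. Let $(\zeta_j)_j$ be an orthonormal basis of $U(z)1_{[1/m,m]}(\nabla)H$, and write $\zeta_j=\tL(b_j)$ as in Lemma~\ref{lem:row}. Then $\tL(b_j^*)=\tJ\nabla^{1/2}\zeta_j$, so by~\eqref{eq:bounded} and the same lemma
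$$
\int_{[1/m,m]}t\,d\mu_z(t)=\sum_j\|a\nabla^{1/2}\zeta_j\|^2=\sum_j\|\tJ a\tJ\tL(b_j^*)\|^2=\sum_j\|b_j^*\tJ\tL(a)\|^2\le\hphi(z).
$$
Letting $m\to\infty$ we get $\int t\,d\mu_z(t)\le\hphi(z)$.

The antiunitary $\tJ$ maps $U(z)1_X(\nabla)H$ onto $U(\bar z)1_{X^{-1}}(\nabla)H$. By~\eqref{eq:conj} it follows that $\mu_z(X)=\mu_{\bar z}(X^{-1})$. Hence $\int t^{-1}d\mu_z(t)=\int t\,d\mu_{\bar z}(t)\le\hphi(\bar z)=\hphi(z)$, and therefore
$$
d(\tau)\le\frac12\int(t+t^{-1})\,d\mu_z(t)\le\hphi(z)=\tau(1).
$$
The proposition is proved.
\ep

\subsection{Infinite multiplicities}

Traces do not distinguish between infinite multiplicities, so one more invariant is needed. Given an infinite cardinal $\kappa$, we call a module \emph{$\kappa$-generated} if it is topologically generated by at most $\kappa$ vectors. Equivalently, the corresponding projection is a sum of at most $\kappa$ countably decomposable projections.

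\begin{lemma}\label{lem:cardinal}
For any central projection $z\in M$, the module $U(z)H$ is $\kappa$-generated if and only if $zL^2(G)$ is.
\end{lemma}

\bp
Assume that $zL^2(G)$ is $\kappa$-generated. Then so is the isomorphic module $\rho(z)L^2(G)$. Let $\xi_i$ be its generators and fix a nonzero $\eta\in H$. Every vector $\G^*(\xi_i\otimes\eta)$ lies in the tensor product of a separable subspace of $U(z)H$ with $H$. By~\eqref{eq:intertwine} there is therefore a $\kappa$-generated submodule $E\subset U(z)H$ such that $\G^*(\rho(z)L^2(G)\otimes\eta)\subset E\otimes H$. If $\zeta\in U(z)H\ominus E$, then $\G(\zeta\otimes H)$ is orthogonal to $L^2(G)\otimes\eta$. By~\eqref{eq:Gright} this means that $\zeta$ is orthogonal to $U(G)\N'\eta$. The projection onto the closed span of this set is a nonzero $\beta$-invariant element of $\N$, so it equals $1$. Thus $\zeta=0$ and $E=U(z)H$.

Conversely, assume that $U(z)H$ is generated by at most $\kappa$ vectors $\zeta_i$. Fix a nonzero $c\in\mathfrak N_{\tphi}$ and put $y:=\tJ c\tJ$. By~\eqref{eq:Gright}, each of the continuous functions $g\mapsto\Delta(g)^{-1/2}yU_g\zeta_i$ belongs to $L^2(G)\otimes H$, so it takes values in a separable subspace. Hence the closed range of $yU(z)$ has Hilbert dimension at most $\kappa$, and the same is then true for $U(z)y^*$.

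We claim that the range of $U(z)y^*$ is separating for $Mz$. Let $x\in Mz$ and $U(x)y^*=0$. Then $U(\bar x)c^*=0$. The unitary $\G$ transforms $U(\bar x)\otimes1$ into $\rho(\bar x)\otimes1$, and $c^*\otimes1$ into multiplication by the function $g\mapsto\beta_g(c^*)$. It follows that $\rho(\bar x)$ kills $u\xi$ for all $\xi\in L^2(G)$ and all functions $u(g)=(\beta_g(c^*)\eta,\eta')$. These continuous functions have no common zeros, so $x=0$, proving the claim.

Thus $Mz$ has a faithful family of at most $\kappa$ normal states. They are defined by vectors in $zL^2(G)$, and the images of these vectors under $\hat J$ generate $zL^2(G)$.
\ep

\bp[Proof of Theorem~\ref{thm:cleft}(i)]
Let $p$ and $p'$ be projections in $P:=B(\ell^2(I))\bar\otimes M$ corresponding to $H$ and $L^2(G)$. Both have central support $1$. By Propositions~\ref{prop:lower} and~\ref{prop:upper}, every trace on $P$ takes the same value on $p$ and $p'$. By Lemma~\ref{lem:cardinal}, for every central projection $z$ and every infinite $\kappa$, the projection $zp$ is a sum of at most $\kappa$ countably decomposable projections if and only if $zp'$ is. We will deduce from these properties alone that $p\sim p'$. They are symmetric in $p$ and $p'$ and pass to central summands. By the comparison theorem we may therefore assume that $p\le p'$ and that $p$ is either finite or properly infinite.

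Let $p$ be finite. Suppose $p'\ne p$, and let $z$ be the central support of $p'-p$. A normal tracial state on $zpPp$ extends to a trace on $P$ with support under $z$. This trace is finite on $p$ and nonzero on $p'-p$, which is impossible.

Let $p$ be properly infinite. By a maximality argument it suffices to find, under any given nonzero central projection, a nonzero central projection $z$ such that $zp'\precsim zp$. Under the given projection choose a nonzero countably decomposable projection $q\le p$. Choose a maximal infinite family $(q_j)_j$ of orthogonal subprojections of $p$ equivalent to $q$, and let $\kappa$ be its cardinality. By maximality and comparison there is a nonzero central projection $z$, under the central support of $q$, such that $z(p-\sum_jq_j)\precsim zq$. Then $zp\sim\sum_jzq_j$. It follows that $zp'$ is a sum of at most $\kappa$ countably decomposable projections. Each of them is subequivalent to a sum of countably many copies of $zq$. Hence $zp'\precsim\sum_jzq_j\le zp$.
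\ep

\section{Abelian normal subgroups}\label{sec:normal}

From now on all groups are second countable. By Theorem~\ref{thm:cleft} their Galois objects have separable preduals. The center of an algebra $\N$ is denoted by $\ZZ(\N)$.

\subsection{Induction and fixed points}

Given an action $\beta$ of a closed subgroup $K\subset G$ on $\N_0$, the induced algebra $\Ind^G_K\N_0$ consists of the functions $F\in L^\infty(G;\N_0)$ such that $F(gk)=\beta_k^{-1}(F(g))$, and $G$ acts on it by left translations. As an algebra it is isomorphic to $L^\infty(G/K)\bar\otimes\N_0$. Induction can be performed in stages. We recall two results of Takesaki~\cite[Section~X.4]{Ta} and one of Mackey~\cite{Ma2}.
\begin{enumerate}
\item[(I1)] If $G$ acts on $\N$ and $L^\infty(G/K)$ is equivariantly embedded into $\ZZ(\N)$, then $\N\cong\Ind^G_K\N_0$ compatibly with the embedding, and the $K$-algebra $\N_0$ is unique up to isomorphism.
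\item[(I2)] We have $(\Ind^G_K\N_0)\rtimes G\cong(\N_0\rtimes K)\bar\otimes B(L^2(G/K))$.
\item[(I3)] An action on an abelian von Neumann algebra with separable predual comes from a Borel action on a standard measure space, which is unique up to invariant null sets.
\end{enumerate}
By (I3), every equivariant isomorphism $L^\infty(G/K)\cong L^\infty(G/K')$ comes from an isomorphism of homogeneous spaces. Here is another consequence. Assume $G$ acts on an abelian algebra that is isomorphic to $L^\infty(G'/K')$ equivariantly with respect to a closed subgroup $G'\subset G$. Then some point has a conull $G'$-orbit and stabilizer $K'$ in $G'$. Its stabilizer $L$ in $G$ is closed, the algebra is $G$-equivariantly isomorphic to $L^\infty(G/L)$, and
\begin{equation}\label{eq:point}
L\cap G'=K',\qquad G'L\ \text{is conull in}\ G.
\end{equation}

\begin{lemma}\label{lem:induction}
$\Ind^G_K\N_0$ is a $G$-Galois object if and only if $\N_0$ is a $K$-Galois object.
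\end{lemma}

\bp
The two fixed point algebras are isomorphic. By (G1) and (I2) it remains to compare integrability. For a nonnegative $f\in C_c(G)$ put $f_K(g):=\int_Kf(k^{-1}g)\,dk$. This is a bounded function. If $a\in(\N_0)_+$ is integrable, then so is $F(g):=\int_Kf(gk)\beta_k(a)\,dk$, since
$$
\int_GF(g^{-1}h)\,dg=\Big(\int_G\check f(g)\,dg\Big)\int_K\beta_k(a)\,dk .
$$
Conversely, if $F\ge0$ is integrable, then so is $a:=\int_Gf(g)F(g^{-1})\,dg$, since
$$
\int_K\beta_k(a)\,dk=\int_Gf_K(g)F(g^{-1})\,dg .
$$
In both cases a nonzero element gives a nonzero element for a suitable $f$.
\ep

\begin{lemma}\label{lem:fixed}
If $\N$ is a $G$-Galois object and $V\subset G$ is a closed normal subgroup, then $\N^V$ is a Galois object for $Q:=G/V$.
\end{lemma}

\bp
Ergodicity is clear. Take a nonzero integrable $a\in\N_+$ and a nonzero nonnegative $f\in C_c(G)$. The element $a':=\int_Gf(g)\beta_g(a)\,dg$ is integrable, and $\int_V\beta_v(a')\,dv=\int_Gf_V(g)\beta_g(a)\,dg$ is a nonzero bounded element of $\N^V$. It is $Q$-integrable by Weil's integration formula.

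Let $\sigma$ be the right regular representation of $Q$, viewed as a representation of $G$. The description of crossed products as fixed point algebras~\cite[Section~X.1]{Ta} gives
$$
\N^V\rtimes Q\cong(B(L^2(Q))\bar\otimes\N^V)^{\Ad\sigma\otimes\beta}=(B(L^2(Q))\bar\otimes\N)^{\Ad\sigma\otimes\beta}.
$$
The commutant of the last algebra is generated by $1\otimes\N'$ and the unitaries $\sigma_g\otimes U_g$. By~\eqref{eq:intertwine} and Fell's absorption principle we have
$$
\sigma\otimes1_H\otimes U\sim\sigma\otimes\lambda\otimes U\sim1\otimes\lambda\otimes U\sim1\otimes1_H\otimes U,
$$
and the unitaries implementing these equivalences commute with $1\otimes1\otimes\N'$. So this commutant is isomorphic to $(\N'\cup U(G))''$, which is $B(H)$ by ergodicity. Hence $\N^V\rtimes Q$ is a factor, and (G1) applies.
\ep

\subsection{A factorization of \texorpdfstring{$Q\ltimes\hat V$}{the dual semidirect product}}

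Assume now that $V$ is also abelian. Put $S:=Q\ltimes\hat V$. This group acts on $\hat V=S/Q$ by affine transformations. By (G1) we can identify $\B:=\N\rtimes V\subset\N\rtimes G$ with the algebra generated by $\N$ and $U(V)$. The commutant of this algebra is $\tJ\N^V\tJ$, so
\begin{equation}\label{eq:basic}
\B=\tJ(\N^V)'\tJ .
\end{equation}
The action $\Ad U$ of $G$ and the dual action of $\hat V$ combine into an action of $G\ltimes\hat V$ on $\B$. As $V$ acts by inner automorphisms, we get an action of $S$ on $\ZZ(\B)$.

\begin{proposition}\label{prop:matched}
Assume that $\N^V\cong\Ind^Q_K\N_0$ for a closed subgroup $K\subset Q$ and a type I factor~$\N_0$. Then $\ZZ(\B)\cong L^\infty(S/L)$ for a closed subgroup $L\subset S$. Denoting by $Q_1$ the image of $L$ in $Q$, we have:
\begin{enumerate}
\item[(i)] $L\cap Q=K$, and the $L$-orbit of $0$ is conull in $\hat V$;
\item[(ii)] if $Q_1$ is closed, then $\N$ is induced from a Galois object for the preimage of $Q_1$ in $G$;
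\item[(iii)] if $Q_1=Q$, $V\cong\R^n$ and $Y:=L\cap\hat V$ is a vector subspace, then $\N$ is of type I and $\ZZ(\N)$ is $V$-equivariantly isomorphic to $L^\infty(V/R^\perp)$ for a subspace $R\subset Y$.
\end{enumerate}
\end{proposition}

\bp
By~\eqref{eq:basic} the algebra $\B$ is of type I, and $x\mapsto\tJ x^*\tJ$ is a $Q$-equivariant isomorphism of $\ZZ(\N^V)\cong L^\infty(Q/K)$ onto $\ZZ(\B)$. By~\eqref{eq:point} we get a subgroup $L$ such that $L\cap Q=K$ and $QL$ is conull in $S$. Then $LQ$ is conull too, which gives (i).

The algebra $\ZZ(\B)^{\hat V}$ is contained in $\B^{\hat V}=\N$, hence in $\ZZ(\N)$. If $Q_1$ is closed, then this algebra is $L^\infty(S/L\hat V)=L^\infty(Q/Q_1)$. So (ii) follows from (I1) and Lemma~\ref{lem:induction}.

In case (iii) we have $S/L=\hat V/Y$. By (I1) it follows that $\B\cong\Ind_Y^{\hat V}\B_0$ for a type I factor~$\B_0$. Choose a complement $Y'$ of $Y$. Then $\B\cong\B_0\bar\otimes L^\infty(Y')$ with the product action of $Y\times Y'$, so
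$$
\B\rtimes\hat V\cong(\B_0\rtimes Y)\bar\otimes(L^\infty(Y')\rtimes Y')
$$
compatibly with the dual actions. The second factor is $B(L^2(Y'))$. The action of $Y$ on $\B_0$ is implemented by a projective representation, and by~\cite{Ba} we may assume that its cocycle is $e^{ib}$ for a skew-symmetric bilinear form $b$. Then $\B_0\rtimes Y\cong\B_0\bar\otimes W^*(Y;e^{-ib})$. By the Stone--von Neumann theorem this algebra is of type I, with center $W^*(R)\cong L^\infty(V/R^\perp)$, where $R$ is the radical of $b$. The dual action on the center is by translations. Finally, by Takesaki duality $\B\rtimes\hat V\cong\N\bar\otimes B(L^2(V))$, and on the center the dual action becomes $\beta|_V$.
\ep

\begin{remark}
If $\N^V\cong L^\infty(Q)$, then (i) says that $(Q,L)$ is a matched pair of subgroups of $Q\ltimes\hat V$. Matched pairs in this group are the input for the bicrossed products of~\cite{BGNT1,BGNT2}. Here one is recovered from the Galois object, with no dual orbit condition assumed.
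\end{remark}

\section{Solvable Lie groups}\label{sec:solvable}

\subsection{The classification}

Simply connected groups are understood to be connected. If $G$ is a simply connected solvable Lie group, then its analytic subgroups are closed and simply connected, the quotients by the normal ones are simply connected, and $G$ has no nontrivial compact subgroups~\cite{Ho}. A Lie group with finitely many components is generated by its identity component and a compact subgroup~\cite{Ho}. Hence \emph{a closed subgroup of $G$ with finitely many components is connected}.

Let $K$ be a simply connected Lie group and $c\in H^2(\kk;\R)$. Consider the corresponding central extension $0\to\R Z\to\tilde\kk\to\kk\to0$, the simply connected group $\tilde K$ with Lie algebra $\tilde\kk$, and the character $\chi(\exp tZ)=e^{it}$ of $C:=\exp\R Z\subset\tilde K$. The representations of $\tilde K$ that restrict to $\chi$ on $C$ are the projective representations of $K$ with a certain cocycle $\omega_c$. By Bargmann's theorem~\cite{Ba}, see also~\cite[Chapter~VII]{Va}, the map $c\mapsto[\omega_c]$ is a bijection $H^2(\kk;\R)\to H^2(K;\T)$. The algebra $W^*(K;\omega_c)$ is generated by the representation $\Pi:=\Ind_C^{\tilde K}\chi$.

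\begin{theorem}\label{thm:solvable}
For any simply connected solvable Lie group $G$, the set $H^2(\hat G;\T)$ is in bijection with the set of $G$-conjugacy classes of pairs $(\kk,b)$, where $\kk\subset\g$ is a unimodular subalgebra and $b$ is a nondegenerate real $2$-cocycle on $\kk$.

Explicitly, let $K\subset G$ be the analytic subgroup with Lie algebra $\kk$ and $\omega:=\omega_{[b]}$. Then the class corresponding to $(\kk,b)$ is the one with Galois object $\Ind^G_K(W^*(K;\omega),\Ad\lambda^\omega)$.
\end{theorem}

The pair with $\kk=0$ gives the trivial class. By~\cite{Dr}, the solutions $r\in\wedge^2\g$ of the classical Yang--Baxter equation correspond, via $r=b^{-1}$, to the pairs $(\kk,b)$ with no condition on the support~$\kk$. So $H^2(\hat G;\T)$ is the set of conjugacy classes of solutions with unimodular support.

The proof has two steps. We first show that all Galois objects are induced from type I factors, and then determine when $W^*(K;\omega)$ is such a factor.

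\begin{proposition}\label{prop:structure}
Every Galois object of a simply connected solvable Lie group $G$ is isomorphic to $\Ind^G_K\N_0$, where $K$ is a closed connected subgroup and $\N_0$ is a $K$-Galois object that is a type I factor.
\end{proposition}

\bp
We use induction on $\dim G$, the case $\dim G=0$ being trivial. Let $V$ be the last nontrivial term of the derived series of $G$. It is a vector group, and the groups $Q=G/V$ and $S=Q\ltimes\hat V$ are simply connected and solvable. Let $\N$ be a Galois object. By Lemma~\ref{lem:fixed} and the induction hypothesis, Proposition~\ref{prop:matched} applies, and it gives a closed subgroup $L\subset S$ such that $L\cap Q$ is connected.

We claim that $L$ is connected. The orbit $L\cdot0\subset\hat V$ is a conull immersed submanifold, so it is open, and it is the only open $L$-orbit. The orbit of a point $\xi$ is open exactly when the differential at $e$ of the map $l\mapsto l\cdot\xi$ is surjective. This differential is an affine function of $\xi$. Hence $L\cdot0$ is the complement of a real algebraic set, so it has finitely many components by Whitney's theorem~\cite{Wh}. Since $L\cdot0\cong L/(L\cap Q)$ and $L\cap Q$ is connected, $L$ has finitely many components as well. This proves the claim.

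It follows that the image $Q_1$ of $L$ in $Q$ is an analytic subgroup, so it is closed. If $Q_1\ne Q$, then by Proposition~\ref{prop:matched}(ii) the object $\N$ is induced from a proper closed connected subgroup, and we are done by the induction hypothesis and induction in stages.

If $Q_1=Q$, then $L/(L\cap\hat V)\cong Q$ is simply connected, so $L\cap\hat V$ is connected and is thus a subspace. By Proposition~\ref{prop:matched}(iii), $\N$ is of type I and $\ZZ(\N)\cong L^\infty(V/R^\perp)$. By~\eqref{eq:point} we get $\ZZ(\N)\cong L^\infty(G/K)$, where $K\cap V=R^\perp$ and $VK$ is conull. Being a conull subgroup, $VK$ equals $G$. Hence $G/K\cong V/R^\perp$ is simply connected, and so $K$ is connected. It remains to apply (I1) and Lemma~\ref{lem:induction}.
\ep

\subsection{Twisted group algebras of solvable groups}

Let $K$ be a simply connected solvable Lie group and $c\in H^2(\kk;\R)$. The coadjoint action of $\tilde K$ defines an action of $K$ on the affine space
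$$
\A:=\{F\in\tilde\kk^*\mid F(Z)=1\}.
$$
For $F\in\A$, the form $F([\cdot,\cdot])$ descends to a $2$-cocycle $b_F$ on $\kk$, and in this way we get all cocycles in the class $c$. The radical of $b_F$ is the Lie algebra of the stabilizer of $F$. So the orbit of $F$ is open if and only if $b_F$ is nondegenerate. Since $\A$ is connected, $K$ is transitive on $\A$ if and only if all cocycles in $c$ are nondegenerate. In this case we say that $c$ is \emph{totally nondegenerate}.

The following lemma is a form of a theorem of Lichnerowicz and Medina~\cite{LM}. We include a short proof.

\begin{lemma}\label{lem:unimodular}
The class $c$ is totally nondegenerate if and only if $\kk$ is unimodular and $c$ contains a nondegenerate cocycle.
\end{lemma}

\bp
If $\kk$ is unimodular, then the polynomial $F\mapsto\det b_F$, computed in a fixed basis of $\kk$, is $K$-invariant. If it is nonzero at one point, then it is constant on an open orbit, hence it is a nonzero constant.

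Conversely, assume $c$ is totally nondegenerate and take $X\in\tilde\kk$. The semisimple part $\delta$ of $\operatorname{ad}X$ is a derivation of $\tilde\kk$ killing $Z$. As $\tilde\kk=\ker\delta\oplus\operatorname{im}\delta$, there is $F\in\A$ with $F\circ\delta=0$. The operator induced by $\delta$ on $\kk$ is then skew with respect to the nondegenerate form $b_F$, so it has zero trace. Thus $\Tr\operatorname{ad}X=0$ on $\kk$.
\ep

The next result is proved by running Mackey's analysis in parallel with symplectic reduction, for which see~\cite{BC}. Related results on square-integrable representations and open coadjoint orbits can be found in~\cite{BB}.

\begin{proposition}\label{prop:factor}
The algebra $W^*(K;\omega_c)$ is a type I factor if and only if $c$ is totally nondegenerate.
\end{proposition}

\bp
We again use induction on the dimension, starting from the trivial group. Let $\vv$ be a minimal nonzero ideal of $\kk$. It is abelian. By Lie's theorem, either $\dim\vv=1$, or $\vv\cong\C$ and $K$ acts on it irreducibly by multiplication by complex numbers. Let $V\subset K$ be the corresponding subgroup. A tilde will denote preimages in $\tilde\kk$ and $\tilde K$. The group $K$ acts on
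$$
\A_V:=\{f\in\tilde\vv^*\mid f(Z)=1\},
$$
and the restriction map $\A\to\A_V$ is equivariant and surjective. We write $K_f$ for the stabilizer of $f\in\A_V$. If $F\in\A$ extends $f$, then $\kk_f$ is the orthogonal complement of $\vv$ with respect to $b_F$.

\smallskip

\emph{Case 1: $\tilde\vv$ is abelian.} Denote by $\chi_f$ the character of $\tilde V$ with differential $if$. We have
$$
\Pi\sim\int^\oplus_{\A_V}\Ind_{\tilde V}^{\tilde K}\chi_f\,df,\qquad \Pi(\tilde V)''\cong L^\infty(\A_V),
$$
and the $K$-invariant functions in $L^\infty(\A_V)$ are central in $\Pi(\tilde K)''$. If $K$ is not ergodic on $\A_V$, then neither condition in the proposition holds. So assume that it is ergodic.

Then $K$ is either transitive on $\A_V$, or $\dim\vv=2$ and $K$ is transitive on the complement of a point. Indeed, an intransitive connected group of affine maps of the line preserves a half-line. In dimension two, consider the image of $\kk$ in the Lie algebra of $\C^*\ltimes\C$. If it contains a nonzero translation, then by irreducibility it contains all of them. Otherwise it is abelian and has a fixed point, so $K$ acts through an analytic subgroup of $\C^*$. The proper analytic subgroups of $\C^*$ are closed and not ergodic.

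Take $f$ in the conull orbit. Then $\Pi$ is a multiple of $\Ind_{\tilde V}^{\tilde K}\chi_f$. By Mackey's theorem~\cite[Theorem~8.1]{Ma1}, the commutant of the last representation is isomorphic to that of $\Ind_{\tilde V}^{\tilde K_f}\chi_f$. This representation generates $W^*(K';\omega')$, where $K':=K_f/V$ and $\omega'$ is defined by $\chi$ and the central extension $\tilde K_f/\exp(\ker f)$ of $K'$ by $C$. So $W^*(K;\omega_c)$ is a type I factor if and only if $W^*(K';\omega')$ is.

Suppose the orbit is a punctured plane. Then $c$ is not totally nondegenerate, and $K'$ is disconnected. If $W^*(K';\omega')$ were a type I factor, then by (G3) and Lemma~\ref{lem:induction} we would get a Galois object for $K/V$ with center $L^\infty((K/V)/K')$. By Proposition~\ref{prop:structure} and (I3) this would force $K'$ to be connected. So again neither condition holds.

Suppose $K$ is transitive on $\A_V$. Then $K_f$ is connected, so $K'$ is a simply connected solvable group of smaller dimension, and $[\omega']=[\omega_{c'}]$ for the class $c'$ of the extension $\tilde\kk_f/\ker f$. Let $F\in\A$ extend $f$. The space $\vv^\perp=\kk_f$ contains $\vv$ and has codimension $\dim\vv$, so $\vv$ meets the radical of $b_F$ trivially. The radical of $b_F|_{\kk_f}$ is therefore the direct sum of $\vv$ and the radical of $b_F$. Hence $b_F$ is nondegenerate if and only if the induced form on $\kk_f/\vv$ is. These induced forms run through $c'$, and every $K$-orbit in $\A$ contains an extension of $f$. Thus $c$ is totally nondegenerate if and only if $c'$ is, and the induction hypothesis applies.

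\smallskip

\emph{Case 2: $\tilde\vv$ is the Heisenberg algebra of dimension three.} Now $V$ acts simply transitively on $\A_V$. Fix $f\in\A_V$. Then $K=K_f\ltimes V$, and $K_f\cong K/V$ is simply connected. Let $\pi_0$ be the irreducible representation of $\tilde V$ with central character $\chi$, on a space $\mathcal H_0$. The action of $K_f$ on the symplectic space $\ker f$ lifts to the metaplectic group. So there is a unitary representation $m$ of $K_f$, which we view as one of $\tilde K_f$, such that $m(k)\pi_0(v)m(k)^*=\pi_0(kvk^{-1})$.

The representation $\Pi$ is a multiple of $\Ind_{\tilde V}^{\tilde K}\pi_0$. Restricting the functions in the space of this representation to $\tilde K_f$ and multiplying them by $m$, we see that it is equivalent to
$$
vk\mapsto\pi_0(v)m(k)\otimes(\Ind_C^{\tilde K_f}\chi)(k),\qquad v\in\tilde V,\ k\in\tilde K_f.
$$
Hence $W^*(K;\omega_c)\cong B(\mathcal H_0)\bar\otimes W^*(K_f;\omega_{c'})$, where $c'$ is the restriction of $c$ to $\kk_f$. If $F\in\A$ extends $f$, then the decomposition $\kk=\vv\oplus\kk_f$ is orthogonal with respect to $b_F$, and $b_F$ is nondegenerate on $\vv$. The restrictions $b_F|_{\kk_f}$ run through $c'$. As in the first case, $c$ is totally nondegenerate if and only if $c'$ is, and the induction hypothesis applies.
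\ep

\bp[Proof of Theorem~\ref{thm:solvable}]
By Theorem~\ref{thm:cleft} it suffices to classify the Galois objects. By Lemma~\ref{lem:induction}, Propositions~\ref{prop:structure} and~\ref{prop:factor} and (G3), these are exactly the algebras $\Ind^G_KW^*(K;\omega_c)$, with $K$ closed and connected and $c$ totally nondegenerate. Conjugate pairs $(K,c)$ give isomorphic objects.

Conversely, assume two such objects are isomorphic. Their centers are of the form $L^\infty(G/K)$. By (I3) we can replace one pair by a conjugate so that the subgroups coincide and the isomorphism is the identity on the center. Then the classes $c$ coincide by (I1) and (G3).

Finally, by Lemma~\ref{lem:unimodular} the totally nondegenerate classes are the classes of nondegenerate cocycles on unimodular subalgebras. All cocycles in such a class are $K$-conjugate, since $K$ is transitive on $\A$. So the conjugacy classes of pairs $(K,c)$ and of pairs $(\kk,b)$ are in bijection.
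\ep

\subsection{The \texorpdfstring{$ax+b$}{ax+b} groups}

The Lie algebra of the real $ax+b$ group is two-dimensional and not unimodular. So the only pair in Theorem~\ref{thm:solvable} is the one with $\kk=0$.

\begin{corollary}\label{cor:connected}
Let $G$ be the connected $ax+b$ group over $\R$. Then every $G$-Galois object is isomorphic to $L^\infty(G)$, and every dual unitary $2$-cocycle on $G$ has the form $(u\otimes u)\Dhat(u)^*$ for a unitary $u\in W^*(G)$.
\end{corollary}

The second component is therefore indispensable in Stachura's construction. Once it is added, there is no further choice.

\begin{theorem}\label{thm:ax+b}
For $G=\R^*\ltimes\R$ the set $H^2(\hat G;\T)$ has exactly two elements, the trivial class and the class of Stachura's cocycle.
\end{theorem}

\bp
Let $\N$ be a Galois object, $V=\R$ and $Q=\R^*$. By Lemma~\ref{lem:fixed} and Theorem~\ref{thm:cleft}, the algebra $\N^V$ is defined by a measurable $2$-cocycle on $\hat Q\cong\R\times\Z/2\Z$. This cocycle agrees a.e.\ with a Borel one~\cite{Mo}. It is a coboundary by~\cite{Kl}, since $\hat Q$ has no nontrivial alternating bicharacters. Thus $\N^V\cong L^\infty(Q)$.

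Proposition~\ref{prop:matched} now gives a closed group $L$ of affine maps of the line $\hat V$ such that the orbit of $0$ is free and conull. In particular, $\dim L=1$. If the identity component $L^0$ is the group of translations, then $L=\hat V$. By part (ii) of that proposition $\N$ is then induced from $V$. As $V$ has only the trivial Galois object by Theorem~\ref{thm:solvable}, we get $\N\cong L^\infty(G)$.

Otherwise $L^0$ is the group of positive dilations about a point $\xi_0$. Since $L$ normalizes $L^0$, it fixes $\xi_0$, and having a conull orbit it must be the entire stabilizer of $\xi_0$. Then $Q_1=Q$ and $L\cap\hat V=0$, so $\N$ is a type I factor by part (iii). The Galois object of Stachura's cocycle is also a type I factor~\cite[Sections~3.3 and~3.6]{BGNT1}. By (G3) it remains to check that $H^2(G;\T)$ is trivial.

Consider a projective representation of $G$. As $H^2(\g;\R)=0$, its restriction to $G^0$ lifts to a representation $\pi$. Lift the image of $s:=(-1,0)$ to a unitary $u$ with $u^2=1$. Then $u\pi(g)u=\eta(g)\pi(sgs)$ for a character $\eta$ of $G^0$. Every character of $G^0$ is trivial on $V$, so $\eta(sgs)=\eta(g)$, and $u^2=1$ gives $\eta^2=1$. Since $G^0$ is connected, $\eta=1$. Hence $\pi$ and $u$ define a representation of $G$ lifting the given one.
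\ep

In view of~\cite[Theorem~4.1]{BGNT1}, the Baaj--Skandalis quantum $ax+b$ group is thus the only quantum group, apart from $G$ itself, that can be obtained from $G=\R^*\ltimes\R$ by twisting or by reflecting across a Galois object.

\end{document}
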